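# Complete bipartite graphs maximise the distinguishing index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distinguishing index $D'(G)$ is the least number of colours in an edge-colouring of $G$ that is preserved only by the identity automorphism. We prove that every finite connected graph $G\ne K_5$ with at least three vertices, minimum degree $\delta$ and maximum degree $\Delta$ satisfies $D'(G)\le D'(K_{\delta,\Delta})$. This determines the largest possible distinguishing index for every pair $(\delta,\Delta)$. In particular it proves the conjecture $D'(G)\le\lceil\Delta^{1/\delta}\rceil+1$ of Alikhani and Soltani and of Imrich, Kalinowski, Pilśniak and Woźniak. It also shows that, apart from six small graphs, two colours suffice whenever $\delta\ge2$ and $\Delta\le 2^\delta-\lceil\log_2\delta\rceil-1$.

## 1. Introduction

All graphs are finite and simple. Colourings are edge-colourings and need not be proper.

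Alikhani and Soltani [1], and independently Imrich, Kalinowski, Pilśniak and Woźniak [6], conjectured that every connected graph with minimum degree $\delta\ge2$ and maximum degree $\Delta$ satisfies
$$D'(G)\le \lceil \Delta^{1/\delta}\rceil+1. \tag{1}$$
This is the inequality in Conjecture 1 of Lehner, Pilśniak and Stawiski [9]. A proof was announced in the preprint [2], but the later literature treats (1) as open. The best established results are the following.

* $D'(G)\le\lceil\sqrt\Delta\,\rceil+1$ whenever $\delta\ge2$ [6].
* Three colours suffice for regular graphs other than $K_2$ [9]. Grech and Kisielewicz [4] pointed out a gap in that proof and gave a new one, valid whenever $\Delta\le2\delta$.
* Two colours suffice for regular graphs with at least seven vertices (Kwaśny and Stawiski [8]).
* $D'(K_{\delta,\Delta})$ is known exactly (Fisher and Isaak [3]; Imrich, Jerebic and Klavžar [5]).

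We solve the extremal problem behind (1) exactly.

**Theorem 1.** *Let $G\neq K_5$ be a connected graph with at least three vertices, minimum degree $\delta$ and maximum degree $\Delta$. Then $D'(G)\le D'(K_{\delta,\Delta})$.*

The exception is necessary, since $D'(K_5)=3$ and $D'(K_{4,4})=2$.

Let $t_k(n)$ be the least size of a subset of $\mathbb Z_k^n$ that is invariant under no non-trivial permutation of the coordinates. Then $t_k(n)\le n-1$, and $t_k(n)$ equals $\lceil\log_kn\rceil$ or $\lceil\log_kn\rceil+1$ (Lemma 8).

**Theorem 2.** *Let $k\ge2$, and let $G$ be a connected graph with minimum degree $\delta\ge2$ and maximum degree $\Delta$. Suppose that*
$$\Delta\le k^\delta-t_k(\delta),\qquad\text{or}\qquad \delta=2,\ \ \Delta=k^2,\ \ G\ne K_{2,k^2}.$$
*Then $D'(G)\le k$, unless $k=2$ and $G$ is one of $K_3,K_4,K_5,C_4,C_5,K_{3,3}$.*

Theorem 2 has the following consequences.

1. **Conjecture (1) holds.** For $k=\lceil\Delta^{1/\delta}\rceil+1\ge3$ we have $k^\delta\ge(k-1)^\delta+\delta\ge\Delta+t_k(\delta)$.
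2. **Two colours suffice in an exponential range.** Apart from the six graphs, $D'(G)\le2$ whenever $\Delta\le2^\delta-t_2(\delta)$. This range is best possible.
3. **The bound of [4] drops from three to two.** If $\delta\ge 2$ and $\Delta\le2\delta$, the only graphs that need three colours are the six graphs and $K_{2,4}$.

All these bounds also hold for list colourings, since the list distinguishing index of a finite graph equals its distinguishing index [10].

Equality in (1) is not confined to complete bipartite graphs and finitely many others. Let $\delta\ge k+2$ and $\Delta=k^\delta$. Join a vertex of degree $\Delta-1$ in $K_{\delta,\Delta-1}$ by an edge to any connected $\delta$-regular graph. In a distinguishing $k$-colouring, the $\Delta-1$ twins would see all words of $\mathbb Z_k^\delta$ but one. The missing word agrees in two of the $\delta-1$ coordinates not incident with the new edge. Transposing these coordinates gives a colour-preserving automorphism, so $k+1$ colours are needed.

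### Results quoted in the proofs

* **(Q1)** [7] A connected graph with at least three vertices has $D'\le\Delta$, unless it is $C_3$, $C_4$ or $C_5$. These have $D'=3$.
* **(Q2)** [11] A connected graph with $\Delta=3$ that is not a tree has $D'\le2$, unless it is $K_4$ or $K_{3,3}$. These have $D'=3$.
* **(Q3)** [8] A connected regular graph with at least seven vertices has $D'\le2$.

We use (Q3) only for regular graphs with $k=2$. In particular, the proof of (1) does not depend on it.

*Proof of Theorem 1 from Theorem 2.* If $\delta=1$, use (Q1) and $D'(K_{1,\Delta})=\Delta$. Otherwise let $k=D'(K_{\delta,\Delta})\ge2$. In a distinguishing $k$-colouring of $K_{\delta,\Delta}$, the vertices on the side of size $\Delta$ see distinct words of $\mathbb Z_k^\delta$. No non-trivial coordinate permutation preserves the set of missing words, so $k^\delta-\Delta\ge t_k(\delta)$. Now apply Theorem 2. For its exceptional graphs other than $K_5$ we have $k=3$, because $D'(K_{2,2})=D'(K_{3,3})=3$. ∎

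### Outline

We fix vertices one at a time, as in a depth-first search. The obstacle is a *family* of interchangeable components with a common neighbourhood $A$.

If every family has at most $|A|$ members, two colours suffice once a root is fixed. The edges at a fixed vertex can shrink all adjacent families and fix a new vertex simultaneously (Sections 2–4).

The minimal families with more than $|A|$ members are disjoint, and we colour each of them in one step. Each has more than $\Delta/2$ suitable colourings, which is enough to separate all larger families (Sections 5–7).

Recognising the root by its incident colours follows [9]. Shrinking a class by one for each coloured edge is related to the orbit invariants of [4, 8]. Section 5 uses ideas of [3, 5].

## 2. Families and patterns

Graphs may carry vertex labels, which automorphisms must preserve. A *root* is a vertex with a label of its own. Colours are elements of $\mathbb Z_k$, with *white* $=0$ and *black* $=1$.

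A colouring is *rigid* if only the identity preserves it. Two colourings are *equivalent* if an automorphism carries one to the other. We write $\nu(R)$ for the number of inequivalent rigid $k$-colourings of $R$.

### Families

Let $R$ be a connected labelled graph. A *swap* is an involutory automorphism that exchanges two disjoint, non-adjacent, non-empty connected sets $U,U'$ and fixes all other vertices. The sets $U,U'$ then have the same neighbourhood $A$, and both are components of $R-A$.

Being equal or exchanged by a swap is an equivalence relation; transitivity follows by conjugating one swap by another. A class $\mathcal F$ with at least two members is a *family*. Its *support* is the union of its members. Their common neighbourhood $A(\mathcal F)$ is its set of *attachments*.

Families can overlap, but only in a restricted way.

**Lemma 3.** *Let $\mathcal F=\{L_1,\dots,L_m\}$ be a family with $m\ge3$. Let $\sigma$ be a swap of $U$ and $U'$, where $|U|\le|L_1|$ and $U\notin\mathcal F$. Then $\sigma(L_i)=L_i$ for all $i$.*

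*Proof.* Put $S=U\cup U'$. No $L_i$ lies in $S$, since by connectedness and size it would equal $U$ or $U'$.

Let $\tau_2,\tau_3$ swap $L_1$ with $L_2,L_3$ respectively, and consider the disjoint triples $\{y,\tau_2y,\tau_3y\}$ for $y\in L_1$. Suppose each triple has at least two vertices in $S$. Then $|U|=|L_1|$ and $S\subseteq L_1\cup L_2\cup L_3$. This forces $U\in\mathcal F$, a contradiction. So $\sigma$ fixes two vertices $y\in L_i$ and $y'\in L_j$ that are exchanged by a swap $\tau$ of $L_i$ and $L_j$.

Take a walk from $y$ that leaves $L_i$, and apply $\tau$ to the part before it first leaves. This gives a bijection onto the walks from $y'$ that leave $L_j$, preserving length and final vertex. Hence $L_i$ is exactly the set of vertices $z$ such that, for some $\ell$, more walks of length $\ell$ reach $z$ from $y$ than from $y'$. Therefore $\sigma(L_i)=L_i$.

It follows that $\sigma$ preserves $A(\mathcal F)$ and permutes the components of $R-A(\mathcal F)$. Each member of $\mathcal F$ contains a vertex outside $S$, so it is preserved. ∎

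For $j\in\{0,1\}$, call $R$ *$j$-tame* if every family satisfies
$$|\mathcal F|\le\max\{2,\ |A(\mathcal F)|+j\}.$$
Refining the labels preserves tameness. Whenever we delete a single vertex, we record adjacency to it in the labels of the remaining vertices. Thus, if $R$ is $0$-tame and $R-x$ is connected, then $R-x$ is $1$-tame.

A *branch* is a connected rooted graph $(B,v)$ such that $B-v$ is non-empty and connected. The branches of $(R,v)$ are the induced graphs $C+v$, where $C$ is a component of $R-v$. If they fall into isomorphism classes with representatives $B_i$ and sizes $m_i$, then
$$\nu(R,v)=\prod_i\binom{\nu(B_i)}{m_i}. \tag{2}$$
If $(R,v)$ is $j$-tame, then so are its branches, and every $m_i\le2$. Two isomorphic branches are then called *partners*.

### Patterns

**Lemma 4.** *Let $O$ be an orbit of $\operatorname{Aut}R$. There are an invariant partition of $O$ into* blocks, *a black-and-white colouring of the vertices of $O$, and a distinguished* apex *in each block, such that:*

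*(a) Every block has the same positive excess of white over black, and all apexes have the same colour.*

*(b) An automorphism that preserves a block and the colouring on it fixes its apex.*

*(c) Every family with at least three members whose support meets $O$ has a member that no colour-preserving swap exchanges with another member. This remains true if the colours are reversed on any set of blocks.*

*Proof.* Let $\Gamma_s$ be generated by the swaps of all families that have at least three members, each of size at most $s$. It is normal in $\operatorname{Aut}R$. Call its orbits on $O$ the *$s$-cells*. The $0$-cells are single vertices. The blocks are the $s$-cells for large $s$.

Let $\mathcal F$ be a family with at least three members, each of size $s$. By Lemma 3, $\Gamma_{s-1}$ preserves every member of $\mathcal F$, and $\Gamma_s$ preserves its support. An $s$-cell that meets the support meets every member, so it contains at least three $(s-1)$-cells. By transitivity, all $s$-cells consist of the same number $b_s$ of $(s-1)$-cells. Thus $b_s=1$ or $b_s\ge3$.

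Whenever $b_s\ge3$, mark one $(s-1)$-cell inside each $s$-cell. Colour a vertex black if it lies in an odd number of marked cells. On each $s$-cell the excess of white over black is
$$\pm\prod_{i\le s,\ b_i\ge3}(b_i-2)\ne0,$$
and on blocks the sign is positive. Within a cell, the marked subcell has sign opposite to that of all the other subcells.

Define the apex of a cell by descending through marked subcells. An automorphism preserving a cell and the colouring on it must fix its apex. This proves (a) and (b).

For (c), take an $s$-cell inside the support of $\mathcal F$. Every swap of $\mathcal F$ preserves this cell, so the colour-preserving swaps fix its apex. The member containing that apex is as required. Reversing colours on blocks does not affect this argument. ∎

Let $(B,v)$ be a branch. Apply Lemma 4 to every orbit in $N(v)$, and give each edge $vy$ the colour of $y$. We use three *patterns* on the edges at $v$.

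* The *plain* pattern is the colouring just described.
* A *twisted* pattern is obtained from the plain one by reversing the colours on one block.
* The *standard* pattern depends on a chosen orbit $O\subseteq N(v)$. It is plain if $O$ is a single block, and is twisted at a block of $O$ otherwise.

After applying a pattern, we record it in the labels of $C=B-v$. The automorphisms of $C$ are then those of $B$ that preserve the pattern. Lemma 4 gives the following properties.

**(P1)** In a plain or standard pattern, at most half of each orbit is black. In a twisted pattern, no orbit with more than one vertex is entirely black.

**(P2)** After the standard pattern, $\operatorname{Aut}C$ fixes a vertex $u\in O$, called the *successor*. It is the apex of the only block of $O$, or of the reversed block. White has a strict majority at $v$, unless $N(v)=O$ consists of exactly two blocks. In that case we call $B$ *tied*. Exactly half the edges at $v$ are then white, and both apexes $u,u'$ are fixed. They have opposite colours, and we take the successor $u$ to be the white one.

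**(P3)** After any pattern, each family $\mathcal F'$ of $C$ is contained in a family $\mathcal F$ of $B$. Either $A(\mathcal F)=A(\mathcal F')$, or $A(\mathcal F)=A(\mathcal F')\cup\{v\}$ and $|\mathcal F'|\le\max\{2,|\mathcal F|-1\}$. In particular, if $B$ is $j$-tame, then so is $C$.

To *shift* a pattern is to add a constant to all its colours. This does not change $\operatorname{Aut}C$. Put $\mu(B)=1$ if $k=2$ and $B$ is tied, and $\mu(B)=k$ otherwise. The standard pattern has $\mu(B)$ shifts with different colour counts, so
$$\nu(B)\ge\mu(B)\,\nu(C,u). \tag{3}$$

## 3. Tame rooted graphs

**Lemma 5.** *Every connected $1$-tame rooted graph has a rigid black-and-white colouring. Every $1$-tame branch $B$ has $\nu(B)\ge k$.*

*Proof.* We define a recursive procedure $\mathrm{Col}(R,v)$, which we use again in Section 4. It gives a branch without a partner colouring I below. It gives two partners colourings I and II, transported by an isomorphism.

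Let $B=C+v$ be a branch.

* **$B$ is not tied.** Colouring I is the standard pattern followed by $\mathrm{Col}(C,u)$. Colouring II is the same, with the colours of the edges at $v$ reversed.
* **$B$ is tied.** Both colourings use the standard pattern followed by $\mathrm{Col}(C,u)$, with one change. The branch $D+u$ of $(C,u)$ that contains the fixed vertex $u'$ has no partner. It receives the plain pattern in I and a twisted pattern in II, followed in each case by $\mathrm{Col}(D,u')$.

By (P3), all recursive calls are on $1$-tame graphs. By (P2) and induction, I and II are rigid. They are inequivalent: they differ in the number of black edges at $v$ in the first case, and in the number of black edges from $u$ to $D$ in the second. Thus $\mathrm{Col}(R,v)$ is rigid and $\nu(B)\ge2$. For $k\ge3$, inequality (3) gives $\nu(B)\ge k$. ∎

For $0$-tame branches there are exponentially many colourings. Put $\varepsilon=1/2$ if $k=2$, and $\varepsilon=1$ if $k\ge3$.

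**Lemma 6.** *Let $(B,v)$ be a $0$-tame branch. There are a choice of standard pattern and a vertex $x\in C=B-v$ such that $B-x$ is connected and*
$$\nu(B)\ge\mu(B)\,\nu(C,u)\ge\varepsilon k^{\deg_Bx}.$$

*Proof.* We use induction on $|C|$. The case $|C|=1$ is clear. If possible, choose the orbit $O$ to consist of non-cut vertices of $C$.

Suppose first that $\mu(B)=1$ and $u$ is not a cut vertex of $C$. Then $x=u'$ is fixed and is not a cut vertex of $C$ either. The graph $(C-x,u)$ is $1$-tame, so it has a rigid colouring. All extensions of this colouring to the edges at $x$ are rigid and pairwise inequivalent. Hence $\nu(C,u)\ge2^{\deg_Cx}=\frac12\,2^{\deg_Bx}$.

In all other cases, choose a branch $B'$ of $(C,u)$, taking the one containing $u'$ if $\mu(B)=1$. By induction there is $x\in B'-u$ such that $B'-x$ is connected and $\nu(B')\ge\varepsilon k^{\deg_Cx}$. Then $C-x$ and $B-x$ are connected.

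If $u$ is not a cut vertex of $C$, then $B'=C$ and $\mu(B)=k$. The bound follows from $\deg_Bx\le\deg_Cx+1$.

If $u$ is a cut vertex of $C$, then so is every neighbour of $v$. Hence $\deg_Bx=\deg_Cx$. By Lemma 5, all factors in (2) are positive. If $B'$ has no partner, then $\nu(C,u)\ge\nu(B')$. If it has a partner, then $\mu(B)\ge2$ by the choice of $B'$, and $\nu(C,u)\ge\binom{\nu(B')}2\ge\nu(B')/2$. In both cases the bound follows. ∎

## 4. Graphs without big families

From now on $G$ is an unlabelled connected graph with $\delta\ge2$. A family $\mathcal F$ of $G$ is *big* if $|\mathcal F|>|A(\mathcal F)|$.

**Proposition 7.** *If $G$ has no big family, then $D'(G)\le3$. Moreover $D'(G)\le2$ unless $G$ is one of $K_3,K_4,K_5,C_4,C_5,K_{3,3}$.*

*Proof.* By (Q1) and (Q2), we may assume $\Delta\ge4$.

**Graphs with a cut vertex.** Let $B$ be an end block of $G$, in the usual sense, with cut vertex $r$. Distinct images of $B$ under $\operatorname{Aut}G$ have distinct cut vertices, since otherwise there would be a big family. By Lemma 5, $(B,r)$ has two inequivalent rigid $2$-colourings. Use one on $B$ and the other on all its other images. This fixes $r$.

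Delete these images except for their cut vertices, and give those cut vertices a common new label. Every family of the remaining graph extends to a subset of a family of $G$ with the same attachments. So the remaining graph is $0$-tame, and Lemma 5 with root $r$ completes the colouring.

**Two-connected graphs.** Let $r$ have degree $\Delta$, and let $u_0$ be a neighbour of $r$. The graph $G-r$ is $1$-tame. Colour it by $\mathrm{Col}(G-r,u_0)$. It remains to colour the edges at $r$ so that $r$ and $u_0$ are fixed.

With three colours, make $ru_0$ white and use the third colour on all other edges at $r$. This proves $D'(G)\le3$.

For two colours and regular $G$, (Q3) leaves only $K_5$, $K_6$ and $K_{2,2,2}$. The last two contain an asymmetric spanning subgraph, namely a triangle with pendant paths of lengths one and two at different vertices. Colour this subgraph black and the rest white.

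So assume $G$ is not regular. Let $X$ be the orbit of $r$ under $\operatorname{Aut}G$, and let $h=|N(r)\cap X|$. Since $G$ is connected and $X\ne V(G)$, we have $h\le\Delta-1$.

* If $h=\Delta-1$, let $u_0$ be the unique neighbour of $r$ outside $X$. Colour all edges at $r$ black.
* If $h\le\Delta-2$, choose $u_0$ in $X$ if possible. Colour $ru_0$ white and the other edges at $r$ black.

It suffices to show that every $x\in X\setminus\{r\}$ has at least one white edge in the first case, and at least two in the second.

The *down-edges* of $x$ are its edges in the graph of the call rooted at $x$. Its other edges, including $xr$ if present, are its *up-edges*. Every vertex of $G-r$ has an up-edge. Let $\beta$ be the number of black up-edges of $x$.

*Bounding $\beta$.* Let $(R_0,v_0),\dots,(R_\ell,v_\ell)$ be the successive calls containing $x$, so that $v_0=u_0$ and $v_\ell=x$. Let $o_i$ be the size of the orbit of $x$ in $(R_i,v_i)$. The $o_i$ are non-increasing, and $o_i\le\Delta-1$ if $x$ is adjacent to $v_i$.

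Step $i$ leads from $R_i$ to $R_{i+1}$. Call it *special* if it applies the twisted pattern to $D+u$ in colouring II of a tied branch. Step $0$ is not special, and no two consecutive steps are special.

If step $i$ is not special and $v_ix$ is black, then $o_{i+1}\le o_i/2$. Indeed, either the branch containing $x$ has a partner, or its pattern is plain or standard and (P1) applies.

If step $i$ is special, then step $i-1$ applied the standard pattern to a branch with a partner. So $o_i\le o_{i-1}/2$, and $o_i\le o_{i-1}/4$ if $v_{i-1}x$ is a black edge. Grouping each special step with its predecessor gives:

> If step $j$ is not special, then at most $\log_2o_j$ of the edges $v_ix$ with $i\ge j$ are black.

Suppose $x$ is adjacent to $r$. If $x=u_0$, then $\beta=0$. Otherwise $\beta\le1+\log_2o_0$. Here $o_0\le\Delta-1$, and if $h\le\Delta-2$ then $o_0\le h-1\le\Delta-3$.

Suppose $x$ is not adjacent to $r$, and let $j$ be least such that $v_jx$ is an edge. Then $\beta\le\log_2(\Delta-1)$, unless step $j$ is special and $v_jx$ is black. In that case $v_{j-1}$ has at least four down-edges, so $\Delta\ge5$. Also $o_{j+1}\le\Delta-2$ by (P1), so $\beta\le1+\log_2(\Delta-2)$.

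Since $\beta$ is an integer, these bounds give $\beta\le\Delta-1$ always, and $\beta\le\Delta-3$ when $h\le\Delta-2$.

*Finding white edges.* Thus $x$ has at least one edge that is not a black up-edge, and at least three such edges when $h\le\Delta-2$.

If $x$ is not the root at which a special step is taken, then at least half of its down-edges are white. This follows from (P1), together with the fact that two partners receive equally many black and white edges from $x$ in total.

If $x$ is such a root, then it has a white up-edge by (P2). By (P1), it also has a white down-edge whenever it has at least two down-edges.

In either situation $x$ has the required number of white edges. ∎

## 5. Asymmetric sets of words

Write $t(n)=t_k(n)$ and $[\lambda]=\{1,\dots,\lambda\}$. A subset of $\mathbb Z_k^n\times[\lambda]$ is *asymmetric* if its multiset of words is invariant under no non-trivial permutation of the $n$ coordinates. Complements of asymmetric sets are asymmetric.

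**Lemma 8.** *Let $n,\lambda\ge1$ and $T=\lambda k^n$.*

*(a) $\mathbb Z_k^n\times[\lambda]$ has asymmetric subsets of every size $s$ with $t(n)\le s\le T-t(n)$.*

*(b) $t(n)\le t(n+1)\le t(n)+1$, and $\lceil\log_kn\rceil\le t(n)\le\min\{n-1,\lceil\log_kn\rceil+1\}$.*

*Proof.* We first obtain all sizes in the range
$$n-1\le s\le T-n+1. \tag{4}$$
In the first layer, take the words $1^i0^{n-i}$ for $1\le i<n$. The coordinates then contain pairwise different numbers of ones. This remains true after adding any constant words of the first layer, and any further complete classes $\{(w+c\mathbf 1,\ell):c\in\mathbb Z_k\}$. We obtain all sizes from $n-1$ to $T-(k-1)(n-1)$, which is at least $T/2$. Complements give the rest of (4). In particular $t(n)\le n-1$.

An asymmetric $s$-subset of $\mathbb Z_k^n$ amounts to an $s\times n$ matrix preserved by no non-trivial pair of row and column permutations. So for $s\ge1$, one exists if and only if $\mathbb Z_k^s$ has an asymmetric $n$-subset. This gives $n\le k^{t(n)}$.

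Since $k^{s-1}+1\le k^s-s+1$, the transposed form of (4) provides an asymmetric $s$-subset of $\mathbb Z_k^n$ whenever $1\le s\le n+1$ and $n\le k^{s-1}+1$. This supplies all sizes $t(n)<s\le n$, and with complements proves (a). It also gives $t(n+1)\le t(n)+1$ and $t(n)\le\lceil\log_kn\rceil+1$.

Finally let $s=t(n+1)$, so $1\le s\le n$. Transposing and complementing gives $n+1\le k^s-t(s)$, while $t(s)\le n$. By (a), $\mathbb Z_k^s$ has an asymmetric $n$-subset. Hence $t(n)\le s$. ∎

## 6. Minimal big families

**Lemma 9.** *For two distinct big families of $G$, either one lies inside a member of the other, or their supports are disjoint and non-adjacent.*

*Proof.* Let the families be $\mathcal F,\mathcal F'$, with attachments $A,A'$.

Suppose some $L\in\mathcal F'$ lies in some $U\in\mathcal F$. Then $L\ne U$, so $U$ contains a vertex $b\in A'$, and $A'\subseteq U\cup A$. Another member $U'\in\mathcal F$ avoids $A'$ and has a neighbour at every vertex of $A$. A member of $\mathcal F'$ meeting $A$ would therefore contain $U'$, which is impossible by size. So every member of $\mathcal F'$ avoids $A$ and is adjacent to $b$. Hence they all lie in $U$.

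Now suppose no member of either family lies in a member of the other. We may assume $|\mathcal F'|\ge|\mathcal F|>|A|$. Then some member of $\mathcal F'$ avoids $A$, and it lies in a component of $G-A$ that is not in $\mathcal F$. So $A'$ avoids the support of $\mathcal F$. Every member of $\mathcal F$ then lies in a component of $G-A'$ that is not in $\mathcal F'$. ∎

A *gadget* is a big family none of whose members contains a big family. By Lemma 9, distinct gadgets have disjoint, non-adjacent supports. Automorphisms permute the gadgets. Every big family either is a gadget or has a gadget inside each member.

For the rest of the paper, $G$ and $k$ satisfy the hypothesis of Theorem 2, and $M=k^\delta$. Since $t(1)=0$, Lemma 8 gives
$$M-\Delta\ge t(\delta-1),\qquad\text{and}\qquad M-\Delta\ge2\ \text{ if }k=2,\ \delta\ge3. \tag{5}$$

A *colouring of a gadget* $\mathcal F$ colours all edges meeting its support. Let $\Gamma_{\mathcal F}$ be the group induced on its support and attachments by the automorphisms of $G$ that preserve $\mathcal F$.

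**Lemma 10.** *Let $\mathcal F$ be a gadget with attachment set $A$.*

*(a) $\mathcal F$ has a colouring that is rigid under $\Gamma_{\mathcal F}$.*

*(b) Suppose $v\in A$ has at most $\Delta-1$ neighbours in the support of $\mathcal F$. Then, with respect to the stabiliser of $v$ in $\Gamma_{\mathcal F}$, the gadget has at least $\Delta/2+|A|$ inequivalent rigid colourings.*

*Proof.* Put $n=|A|$ and $m=|\mathcal F|>n$. Fix a member $U$ and a vertex $v\in A$, which in part (b) is the given one. Let $d$ be the largest number of neighbours in $U$ of a vertex of $A$. Then $md\le\Delta$.

Let $H$ consist of the edges meeting $U$, with the vertices of $A$ labelled individually. Each family of $H$ is contained in a family of $G$ with the same attachments. By Lemma 9 and the definition of a gadget, that family is not big. In particular, $H$ is $0$-tame.

A *type* is an equivalence class of rigid colourings of $H$. A set of $m$ types gives a colouring of $\mathcal F$, with one type on each member, transported by swaps. With respect to the pointwise stabiliser of $A$, these colourings are rigid, and different sets give inequivalent colourings. So our task is to choose sets of types that also force $A$ to be fixed.

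Process the vertices $a\in A\setminus\{v\}$ in turn: apply the plain pattern at $a$ with an arbitrary shift, and delete $a$. The shift can be read off as the *majority colour* of $a$ on $U$, meaning the colour of more than half the edges from $a$ to $U$.

By (P3), we are left with a $0$-tame branch $B=U+v$. Every vertex of $U$ has degree at least $\delta-n+1$ in $B$. Use the colourings of $B$ counted by $\mu(B)\nu(C,u)$ in Lemma 6. Together with the $k^{n-1}$ choices of shifts, they give a set $\Omega$ of $T\ge\varepsilon M$ types.

**Case 1: $B$ is tied.** In every type of $\Omega$, the vertex $v$ is the only attachment without a majority colour. It has at least two neighbours in $U$, so $m\le\Delta/2\le T$.

If $n\ge3$, write $A=\{v,a_0,\dots,a_{n-2}\}$. Repeat the construction with $a_0$ in place of $v$ to obtain $n-2$ *control types*. In the $i$th of these, for $1\le i\le n-2$:

* $v$ has majority colour $1$;
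* $a_0$ has the unshifted standard pattern, and so does not have majority colour $1$;
* for $l\ge1$, the vertex $a_l$ has majority colour $1$ if $i\le l$, and $0$ otherwise.

If $n\le2$, there are no control types.

Use all the control types and any $j$ types from $\Omega$, where $j$ makes the total $m$. Thus $2\le j\le m$. Once $v$ is fixed, the control members are recognisable as those on which $v$ has a majority colour. The vertex $a_l$ has majority colour $1$ on exactly $l$ of them. So an automorphism that fixes $v$ and carries one of these colourings to another fixes $A$ pointwise. We get $\binom Tj$ inequivalent rigid colourings for the stabiliser of $v$.

For (a), we must also recognise $v$. If $n\le2$, it is the only attachment that ever lacks a majority colour. If $n\ge3$, include a type of $\Omega$ in which $a_0$ has majority colour $0$. Then $v$ is the only attachment that lacks a majority colour on some member and never has majority colour $0$.

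For (b), we have $2m\le\Delta-1$, and we claim that $m\le T-2$. If $k\ge3$, this follows from $T\ge M\ge2m+1$. If $k=2$, then $\Delta\ge5$ forces $\delta\ge3$. So (5) gives $2m\le M-3$, and hence $m\le M/2-2\le T-2$. In particular $T\ge n+3$, and
$$\binom Tj\ge\binom T2\ge T+n\ge\Delta/2+n.$$

**Case 2: $B$ is not tied.** We arrange that $\Omega$ is identified with $\mathbb Z_k^A\times[\lambda]$. The $a$-coordinate of a type will be determined, by a rule common to all $a\in A$, from the multiset of colours on the edges from $a$ to $U$.

If $d\ge3$, use the majority colour. Then $T\ge\varepsilon M\ge M/2$ and $m\le M/3\le2T/3$.

If $d\le2$, we enlarge $\Omega$ so that $T\ge M$. All the plain patterns applied above were constant, so they did not reduce the automorphism group. Since $B$ is not tied, each neighbour of $v$ in $U$ is fixed by $\operatorname{Aut}H$. Let $u$ be one of them. Labelled by neighbourhoods in $A$, the graph $U$ is $0$-tame.

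Let $e$ be the number of edges between $A$ and $U$. Colour these edges arbitrarily and colour $(U,u)$ rigidly. This gives $T=k^e\nu(U,u)$ types. As the $a$-coordinate, use the sum of the colours on the edges from $a$ to $U$. Every word then occurs equally often.

If $|U|=1$, then $e\ge\delta$ and $T\ge M$. Otherwise take a branch $B'$ of $(U,u)$. Lemma 6 gives $x\in B'-u$ with $\nu(B')\ge\frac12k^{\deg_Ux}$.

* If $B'$ has no partner, then $\nu(U,u)\ge\nu(B')$. The edge $vu$ gives $e\ge|N(x)\cap A|+1$.
* If $B'$ has a partner, then $\nu(U,u)\ge\nu(B')/2$. The corresponding family of $G$ is not big, so it has an attachment in $A$. This supplies a further edge not incident with $x$, so $e\ge|N(x)\cap A|+2$.

In both cases $T\ge k^{\deg_Gx}\ge M$. If $d=1$ there can be no partner, so Lemma 5 also gives
$$T\ge k^{n+1}\qquad\text{if }d=1\text{ and }|U|\ge2. \tag{6}$$

Put $s=\min\{m,T-m\}$. Call the gadget *tight* if $d=1$ and $T<2M$.

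If it is not tight, then $T-m\ge\lceil T/3\rceil\ge\lceil2^n/3\rceil\ge n$, so $s\ge n$.

If it is tight, then $k^n\le T<2M$ gives $n\le\delta$. By (5),
$$T-m\ge t(\delta-1)+\Delta-m. \tag{7}$$

*Proof of (a).* An asymmetric $m$-subset of $\Omega$ suffices. By Lemma 8, we need only $T-m\ge t(n)$. This holds if the gadget is not tight. For a tight gadget there are three possibilities.

* If $m<\Delta$, use (7) and $t(n)\le t(\delta)\le t(\delta-1)+1$.
* If $m=\Delta$ and $|U|\ge2$, then $n\le\delta-1$ by (6), and (7) applies.
* If $m=\Delta$ and $|U|=1$, then $G=K_{\delta,\Delta}$. The required inequality is then the hypothesis of Theorem 2.

*Proof of (b).* Now $m<\Delta$, so $s\ge1$.

If $n\le2$, fixing $v$ fixes $A$, and all $\binom Tm$ sets of types can be used. When $T\ge M$, we have $\binom Tm\ge T\ge T/2+n\ge\Delta/2+n$. When $T<M$, we have $k=2$ and $d\ge3$. Then $M\ge\Delta\ge6$, so $M\ge8$ and $T\ge4$. Hence $m\le\lfloor2T/3\rfloor\le T-2$, and $\binom Tm\ge\binom T2\ge T+2\ge\Delta/2+n$.

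Let $n\ge3$ and put $p=t(n-1)$, so $1\le p\le n-2$. The bounds above give $s\ge p+1$. Let $W=T-T/k$ be the number of types with non-zero $v$-coordinate. Then $W\ge T/2\ge2^{n-1}$.

For $i=p,p+1,p+2$, fix an $i$-set $Y_i$ of types with $v$-coordinate $0$ that is asymmetric in the other $n-1$ coordinates. These sets exist by Lemma 8, since $2p+2\le2^{n-1}\le T/k$.

Form an $s$-set $Y$ from some $Y_i$ and any $s-i$ types with non-zero $v$-coordinate. Colour $\mathcal F$ using $Y$ if $s=m$, and using $\Omega\setminus Y$ otherwise. An automorphism that fixes $v$ and carries one such colouring to another must preserve $i$ and the multiset of words of $Y_i$. It therefore fixes $A$ pointwise. So all these colourings are rigid and pairwise inequivalent.

If $j=s-p\ge2$, then $j\le W-1$, and their number is
$$\binom Wj+\binom W{j-1}+\binom W{j-2}\ \ge\ \binom{W+1}2+1\ \ge\ 2W+n\ \ge\ \Delta/2+n.$$
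The middle inequality holds because $W(W-3)/2\ge W/2\ge n-1$.

If $s=p+1$, the gadget is tight. So $T\ge M$, $\delta\ge n\ge3$ and $s=T-m$. The set $Y_p$ gives $W$ colourings.

For $k\ge3$ this suffices, since $W\ge T/2+T/6$ and $T/6\ge3^n/6\ge n$.

For $k=2$, (5) gives $s\ge3$, so $p\ge2$. Interchanging the two values of the $v$-coordinate gives $W$ further colourings. They are inequivalent to the previous ones, because $Y$ now has one type with $v$-coordinate $0$ instead of $p$. The total is $2W=T\ge T/2+n\ge\Delta/2+n$. ∎

## 7. Proof of Theorem 2

By Proposition 7, we may assume that $G$ has a gadget $\mathcal F_0$. Give it a rigid colouring $\rho$ from Lemma 10(a).

Call a colouring of another gadget *admissible* if no automorphism of $G$ carries it to $(\mathcal F_0,\rho)$. Among the classes in Lemma 10(b), at most $|A|$ are inadmissible, since such a class is determined by the image of $v$ in $A(\mathcal F_0)$. So at least $\Delta/2$ classes are admissible.

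A *piece* is a connected, labelled, rooted induced subgraph $(R,v)$ of $G$, avoiding the support of $\mathcal F_0$, with the following properties.

1. The label of a vertex determines its neighbours outside $R$. Thus automorphisms of $R$ extend to $G$ by the identity.
2. Every gadget whose support meets $R$ lies in $R$ together with its attachments.
3. The root lies in the support of no gadget and has a neighbour outside $R$.
4. Every family $\mathcal F$ of $R$ whose support neither meets nor is adjacent to the support of a gadget in $R$ satisfies $|\mathcal F|\le|A(\mathcal F)|+1$, with attachments taken in $R$.

Call a colouring of a piece *good* if it is rigid and is admissible on every gadget in the piece.

**Claim.** *Every piece has a good colouring. A piece containing a gadget has at least $\Delta/2$ inequivalent good colourings.*

*Proof.* We use induction on $|R|$. By property 3, $\deg_Rv\le\Delta-1$.

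*Gadgets attached to $v$.* Each uses at least two edges at $v$, so there are fewer than $\Delta/2$ of them. Give them admissible colourings from Lemma 10(b), using different classes on gadgets in the same $\operatorname{Aut}(R,v)$-orbit. This fixes all these gadgets and their attachments pointwise. If there is at least one such gadget, there are at least $\Delta/2$ inequivalent choices, because $\binom Lj\ge L$ for $0<j<L$.

Delete the supports of these gadgets, and give their attachments individual labels. Consider a component $C$ that remains after also deleting $v$.

* If $C$ contains one of those attachments, use it as the root of $C$. If $v$ has neighbours in $C$, apply the plain pattern to $C+v$.
* Otherwise $C+v$ is a branch of $R$. Apply the standard pattern, and use the successor as the root of $C$.

In both cases $C$ becomes a piece. Properties 1–3 follow because distinct gadgets are non-adjacent and all gadgets attached to $v$ have been removed. For property 4, a family of $C$ avoids the individually labelled vertices, so it is not adjacent to a deleted gadget. It is therefore contained in a family of $R$ with the same attachments, except possibly $v$. Property 4 for $R$ and (P3) now give the bound.

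*Components containing an attachment.* Each is already fixed setwise and has a fixed root. Give it a good colouring by induction.

*The other components.* Consider an isomorphism class of $m$ branches $B=C+v$. We need $m$ inequivalent good colourings of $B$.

If $B$ contains no gadget, then property 4 shows that $B$ is $1$-tame and $m\le2$. Use the colourings of Lemma 5.

If $B$ contains a gadget, then induction and (P2) give $L\ge\Delta/2$ inequivalent good colourings of $B$. When $\deg_Bv=1$, the edge at $v$ can have any colour, so $L\ge\Delta$. Since $m\deg_Bv\le\Delta-1$, we have $m<L$ in either case. So the $m$ branches can be distinguished, in at least $\binom Lm\ge\Delta/2$ inequivalent ways.

Together these choices give a good colouring of $R$. If $R$ contains a gadget, then either some gadget is attached to $v$, or none is and some branch contains one. In both cases we have found at least $\Delta/2$ inequivalent choices. ∎

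To finish, delete the support of $\mathcal F_0$ from $G$ and label its attachments individually. Root each remaining component at one of these attachments.

Each component is a piece. Properties 1–3 follow from the labelling and Lemma 9. A family as in property 4 is contained in a family of $G$ with the same attachments. That family is not big, since every member of a big family meets the support of a gadget.

Give each component a good colouring. By admissibility, a colour-preserving automorphism of $G$ preserves $\mathcal F_0$. Since $\rho$ is rigid, it fixes the support and attachments of $\mathcal F_0$ pointwise. It therefore restricts to a colour-preserving automorphism of each piece, and so it is the identity. Hence $D'(G)\le k$. ∎
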